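# Countable dense homogeneity with and without definability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrušák and Zamora Avilés proved that analytic countable dense homogeneous (CDH) spaces are completely Baire and that Borel ones are completely metrizable, and they used determinacy to go further. We find the exact hypotheses. All $\Delta^1_2$ CDH spaces are completely metrizable if and only if all analytic ones are, if and only if all co-analytic ones are, if and only if $\omega_1^{L[a]}<\omega_1$ for every real $a$. The statement that all CDH separable metric spaces are completely metrizable is consistent with ZF without any large cardinal, while over ZF + DC it is equiconsistent with an inaccessible. Without definability the theorem fails in ZFC even for Baire spaces: every separable metric space is a closed subspace of a Baire pre-Hilbert space all of whose countable powers are CDH. We also construct in ZFC a CDH Bernstein subgroup of $2^\omega$. This answers a question of Dobrowolski, Krupski and Marciszewski and refutes a conjecture of Agostini, Medini and Zdomskyy.

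## 0. Introduction

All spaces are separable and metrizable. A space is *countable dense homogeneous* (CDH) if its homeomorphism group acts transitively on its countable dense subsets. For an arbitrary space, the orbits of this action are called *types* of countable dense sets. The survey [HM2] describes the subject.

Hrušák and Zamora Avilés [HZ] proved that every analytic CDH space is completely Baire, and hence that every Borel CDH space is Polish. They extended the second statement to projective spaces under PD and to all spaces under AD. They also gave analytic and co-analytic counterexamples under MA + ¬CH + $\omega_1=\omega_1^L$. Later, CDH was weakened in their two theorems to having fewer than $\mathfrak c$ types ([HM1], [KMZ]). Medini [Me] showed that a co-analytic $X\subseteq2^\omega$ with $X^\omega$ CDH is Polish, and that this consistently fails for analytic $X$.

Our first result (Theorem 2.4) is that every $\Delta^1_2$ space with fewer than $\mathfrak c$ types is Polish, provided that $\omega_1^{L[a]}<\omega_1$ for all reals $a$. The hypothesis is necessary, already for analytic CDH spaces and already for co-analytic ones. We then remove the large cardinals from the consistency result of [HZ] for ZF, and show that exactly one inaccessible is needed in the presence of DC (Corollary 3.2). The same threshold was found for Menger's conjecture in [TTT]. Our upper bounds from an inaccessible combine [HZ] with standard methods. The main new points in these two sections are the converse and the case of no large cardinals.

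One would most like a version of the theorem of [HZ] with no definability assumption. There are meager CDH spaces in ZFC ([FHM], [HHM]), so the natural statement is that *every Baire CDH space is completely Baire*. The ZFC examples of non-Polish Baire CDH spaces in [HHM] and [Me] satisfy it. We disprove it in ZFC in the strongest way: every space is a closed subspace of a Baire CDH space (Theorem 4.3). We also construct in ZFC a CDH Bernstein set, which is moreover a group (Theorem 5.3). The earlier CDH Bernstein sets ([FZ1], [BB]) require CH or a form of Martin's Axiom. These two theorems settle the following problems.

**[DKM, Question 1.2].** Is there, in ZFC, a non-Polish CDH topological vector space? *(Yes.)*

**[AMZ, Question 3.5].** Is there, in ZFC, a non-Polish Baire CDH group? *(Yes.)*

**[AMZ, Conjecture 4.2].** Every crowded Baire CDH group contains a copy of $2^\omega$. *(False.)*

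## 1. Descriptive set theory

This section lists the results to be quoted; see [Je] and [Ka] for background. A space is analytic, co-analytic, $\Sigma^1_2$, $\Delta^1_2$ or projective if it is homeomorphic to such a subset of $[0,1]^\omega$, with real parameters allowed. A space is *crowded* if it is non-empty and has no isolated points. It is *completely Baire* if all its closed subspaces are Baire. Following [Me], it is *countably controlled* if each countable subset lies in a Polish subspace.

We write $[s]$ for the set of infinite sequences extending $s$, and $\Delta(x,y)$ for the first coordinate at which $x$ and $y$ differ. We write $x=^*y$ if they differ at finitely many coordinates, and put $\mathrm{Fin}=\{x\in2^\omega:x=^*0\}$.

**Theorem 1.1** (Solovay). *If $\omega_1^{L[a]}<\omega_1$ for all reals $a$, then every $\Sigma^1_2$ subset of a Polish space has the Baire property, and is countable or contains a Cantor set.*

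**Theorem 1.2** ([HM1], [KMZ, Section 4]). *A space $X$ has $\mathfrak c$ types of countable dense sets in each of the following cases:*

(i) *$X$ is not Baire, and every uncountable open subset of $X$ contains a Cantor set;*

(ii) *$X$ is not completely Baire, but has a dense completely Baire subspace.*

**Theorem 1.3.** (i) ([HZ, Theorem 3.1]) *If $X^\omega$ is CDH, then $X$ is Baire.*

(ii) ([Me]) *If $X$ is zero-dimensional and countably controlled, then $X^\omega$ is CDH.*

Let $\kappa$ be an uncountable limit cardinal of $L$, and let $G$ be $\mathrm{Col}(\omega,{<}\kappa)$-generic over $L$. Let $\mathbb R^*$ consist of the reals that lie in $L[G{\restriction}\alpha]$ for some $\alpha<\kappa$, and put $N_\kappa=L(\mathbb R^*)$. For inaccessible $\kappa$ this is Solovay's model of ZF + DC, and it contains all reals of $L[G]$. The singular case, in which countable choice fails, is due to Truss. In ZF, meager sets and $G_\delta$ sets are understood to be given by sequences of closed or open sets.

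**Theorem 1.4** ([So], [Tr]). *The following hold in $N_\kappa$. Every subset of a Polish space has the Baire property, and is countable or contains a Cantor set. For every $X\subseteq2^\omega$ there is a real $a$ such that $M=L[a]$ has only countably many reals and:*

(a) *for some formula $\varphi$ with parameters in $M$, and all $x\in 2^\omega$, we have $x\in X$ if and only if $M[x]\models\varphi(x)$;*

(b) *every real lies in some $M[g]$, where $g$ is $M$-generic for a poset $P\in M$ such that $\mathcal P(P)\cap M$ is countable.*

Here $a$ codes a long enough initial segment of $G$, and the posets in (b) are bounded parts of the remaining collapse. Item (a) comes from the factor lemma and the homogeneity of the collapse. The two regularity properties follow from (a) and (b) by Solovay's arguments. None of this uses the regularity of $\kappa$.

The next lemma reduces questions about arbitrary spaces to subsets of $2^\omega$.

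**Lemma 1.5** (ZF). *Let $\pi:2^\omega\to[0,1]^\omega$ be a continuous surjection, $X\subseteq[0,1]^\omega$ and $X'=\pi^{-1}[X]$. If $X'$ is $G_\delta$, so is $X$. If $X$ is countably controlled, so is $X'$. If $X$ is completely Baire, then $X'$ has no closed countable crowded subspace.*

*Proof.* Images of $\sigma$-compact sets are $\sigma$-compact, and preimages of $G_\delta$ sets are $G_\delta$. This gives the first two statements. Let $Q\subseteq X'$ be closed, countable and crowded. Then $\pi[Q]$ is closed in $X$. It is crowded, since the fibre in $Q$ of an isolated point would be countable, compact and crowded. So $X$ is not completely Baire. ∎

## 2. Analytic and co-analytic CDH spaces

We begin with a form of Hurewicz's theorem, proved by the derivative method of Kechris [Ke].

**Lemma 2.1.** *If $\omega_1^{L[a]}<\omega_1$ for all reals $a$, then every completely Baire $\Delta^1_2$ space is Polish.*

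*Proof.* By Lemma 1.5 it suffices to show that a $\Delta^1_2(a)$ set $X\subseteq2^\omega$ with no closed countable crowded subspace is $G_\delta$. Let $Y=2^\omega\setminus X$. By Shoenfield's theorem, $Y=p[T]$ for a tree $T\in L[a]$ on $2\times\omega_1$.

For a subtree $S\subseteq T$ and $\nu\in S$, let $C(S,\nu)$ be the closure of the set of projections of branches of $S$ through $\nu$. Put
$$T^0=T,\qquad T^{\xi+1}=\{\nu\in T^\xi:C(T^\xi,\nu)\not\subseteq Y\},$$
and take intersections at limits. This recursion can be carried out in $L[a]$. Indeed, the code of $C(S,\nu)$ is absolute because well-foundedness is, and the statement $C(S,\nu)\subseteq Y$ is $\Pi^1_2$ in that code and $a$. Let $T^\infty$ be the tree at which the recursion stabilizes.

Suppose $T^\infty=\emptyset$. Given $y\in Y$, take a branch of $T$ projecting to $y$, and the first $\xi$ such that some node $\nu$ of this branch is not in $T^{\xi+1}$. Then $y\in C(T^\xi,\nu)\subseteq Y$. So $Y$ is a union of closed sets coded in $L[a]$. There are only countably many of these, and $X$ is $G_\delta$.

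Suppose $T^\infty\ne\emptyset$. For $\tau\in\omega^{<\omega}$ choose recursively $\nu_\tau=(s_\tau,u_\tau)\in T^\infty$ and $x_\tau\in C(T^\infty,\nu_\tau)\setminus Y$. The point $x_\tau$ is a limit of projections of branches through $\nu_\tau$, and these differ from $x_\tau$ because they lie in $Y$. So we can take the $\nu_{\tau^\frown n}$ to be proper extensions of $\nu_\tau$ such that the sets $[s_{\tau^\frown n}]$ are pairwise disjoint, miss $x_\tau$ and converge to $x_\tau$.

The set $Q=\{x_\tau:\tau\in\omega^{<\omega}\}\subseteq X$ is crowded. Each point of $\overline Q\setminus Q$ lies in $\bigcap_k[s_{b\restriction k}]$ for some $b\in\omega^\omega$, and hence in $p[T]=Y$. Thus $Q$ is closed in $X$, a contradiction. ∎

A set $Y\subseteq2^\omega$ is a *$\lambda'$-set* if every countable $C\subseteq2^\omega$ lies in a $G_\delta$ set $G$ with $G\cap Y$ countable. One can then arrange that $G\cap Y\subseteq C$. Countable unions of $\lambda'$-sets are $\lambda'$-sets. That Hausdorff gaps yield $\lambda'$-sets is classical, and definable gaps are studied in [Kh].

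**Lemma 2.2.** *If $\omega_1^{L[a]}=\omega_1$, then there is an uncountable co-analytic $\lambda'$-set $Y$ with $Y+\mathrm{Fin}=Y$.*

*Proof.* Carry out Hausdorff's construction in $L[a]$, always making the $<_{L[a]}$-least choice. This gives $\subseteq^*$-increasing sequences $\langle A_\alpha\rangle_{\alpha<\omega_1}$ and $\langle B_\alpha\rangle_{\alpha<\omega_1}$ of subsets of $\omega$ such that $A_\alpha\cap B_\alpha=\emptyset$ and
$$\{\alpha<\beta:A_\beta\cap B_\alpha\subseteq n\}\text{ is finite for all }\beta<\omega_1,\ n<\omega.$$
The recursion is $\Sigma_1$ over $L_{\omega_1}[a]$, so $A=\{A_\alpha:\alpha<\omega_1\}$ is $\Sigma^1_2(a)$.

The $F_\sigma$ sets $F_\alpha=\{x:A_\alpha\subseteq^*x\text{ and }x\cap B_\alpha\text{ is finite}\}$ decrease, and $A_\beta\in F_\alpha$ for $\beta\ge\alpha$. If some $x$ belonged to all of them, then for some $n$ we would have $A_\alpha\setminus x\subseteq n$ and $B_\alpha\cap x\subseteq n$ for uncountably many $\alpha$. This contradicts the displayed condition. So every countable set misses some $F_\alpha$, and it follows that $A$ is an uncountable $\lambda'$-set.

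By Kondô's uniformization theorem, $A$ is the one-to-one projection of a co-analytic $P\subseteq2^\omega\times2^\omega$. Pulling back $G_\delta$ sets under the projection shows that $P$ is a $\lambda'$-set. Identify $2^\omega\times2^\omega$ with $2^\omega$ and put $Y=P+\mathrm{Fin}$. ∎

The idea of obtaining CDH spaces from $\lambda'$-sets and their complements is from [HHM]. We prove the version we need directly, using no more choice than DC.

**Lemma 2.3.** *Let $Y$ be an uncountable $\lambda'$-set with $Y+\mathrm{Fin}=Y$. Then $Y$ and $2^\omega\setminus Y$ are CDH. Moreover, $Y$ is not Baire, and $2^\omega\setminus Y$ is countably controlled but not Polish.*

*Proof.* The space $Y$ is crowded and its countable subsets are relatively $G_\delta$. So it is meager in itself and contains no Cantor set. In particular it is not Borel, and its complement is uncountable. The complement is countably controlled by the definition of a $\lambda'$-set.

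Let $Z$ be $Y$ or its complement, and let $D,E$ be countable dense subsets of $Z$. Pick $z\in Z$ outside $(D\cup E)+\mathrm{Fin}$, and put $C=(D\cup E\cup\{z\})+\mathrm{Fin}$. Then $C\setminus D$ and $C\setminus E$ are dense. Choose a $G_\delta$ set $G\supseteq C$ with $G\cap Y\subseteq C$. After intersecting its translates we may assume $G+\mathrm{Fin}=G$. Note that $G\cap Y$ is either $C$ or empty. It therefore suffices to prove the following.

**Claim.** There is a homeomorphism $f$ of $2^\omega$ such that $f[C]=C$, $f[D]=E$, and for every $x$ either $x,f(x)\in G$ or $f(x)=^*x$.

Write $G=\bigcap_nU_n$ with $U_n$ open and decreasing. Every $\varepsilon:2^{<\omega}\to2$ defines an isometry by $f(x)(j)=x(j)+\varepsilon(x{\restriction}j)$. Start with $\varepsilon=0$. At step $n$ we choose $d_n,e_n\in C$ and change $\varepsilon$ only at initial segments of $d_n$. The isometry $f_n$ in force before step $n$ satisfies $f_n(d_i)=e_i$ for $i<n$, and $f_n(x)=^*x$ for all other $x$.

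For even $n$, let $x$ be the first point of $C$ not among the $d_i$. For odd $n$, let $f_n(x)$ be the first point of $C$ not among the $e_i$. In both cases $x,f_n(x)\in G$. Choose $k_n$ such that $[x{\restriction}k_n]$ and $[f_n(x){\restriction}k_n]$ lie in $U_n$, and the former contains no earlier $d_i$. Choose $d_n\in C$ in the former and $e_n\in C$ in the latter so that $d_n\in D\iff e_n\in E$, with $d_n=x$ for even $n$ and $e_n=f_n(x)$ for odd $n$. Put $\varepsilon(d_n{\restriction}j)=d_n(j)+e_n(j)$ for $j\ge k_n$.

No value of $\varepsilon$ is changed twice, and the limit isometry $f$ sends $d_n$ to $e_n$ for all $n$. If $x$ is one of the $d_n$, or lies in infinitely many of the sets $[d_n{\restriction}k_n]$, then $x,f(x)\in G$. Otherwise $f(x)=^*x$. ∎

**Theorem 2.4.** *The following are equivalent:*

1. *$\omega_1^{L[a]}<\omega_1$ for every real $a$.*
2. *Every $\Sigma^1_2$ space with fewer than $\mathfrak c$ types of countable dense sets is completely Baire.*
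3. *Every $\Delta^1_2$ space with fewer than $\mathfrak c$ types of countable dense sets is Polish.*
4. *Every analytic CDH space is Polish.*
5. *Every co-analytic CDH space is Polish.*
6. *Every analytic $X\subseteq2^\omega$ with $X^\omega$ CDH is $G_\delta$.*

*Proof.* Assume (1), and let $X$ be as in (2). By Theorems 1.1 and 1.2(i), $X$ is Baire. It has the Baire property in its completion, so it contains a dense Polish subspace. By Theorem 1.2(ii) it is completely Baire. Thus (2) holds, and Lemma 2.1 gives (3). Clearly (3) implies (4) and (5), and (4) implies (6).

If (1) fails, take $Y$ from Lemma 2.2. By Lemma 2.3, $Y$ refutes (2), (3) and (5), and $2^\omega\setminus Y$ refutes (4). By Theorem 1.3(ii), $2^\omega\setminus Y$ also refutes (6). ∎

## 3. CDH spaces without choice

The argument of [HZ] and the usual proof of Hurewicz's theorem both use countable choice. In the next proof, countable control supplies the choices that are needed.

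**Theorem 3.1.** *For every uncountable limit cardinal $\kappa$ of $L$, all CDH spaces in $N_\kappa$ are Polish.*

*Proof.* We work in $N_\kappa$. By Lemma 1.5, two claims suffice.

**Claim 1.** Every CDH space $X$ is countably controlled.

We adapt the proof of [HZ, Theorem 2.3]. Let $Z$ be the closure of $X$ in $[0,1]^\omega$, and let $D^*$ be countable and dense in $X$. Choose an open $U\subseteq Z$ and closed nowhere dense sets $F_m\subseteq Z$ covering $X\triangle U$. The set $W=X\setminus\overline U$ consists of the points of $X$ with a meager neighborhood. So it is preserved by all homeomorphisms of $X$.

Suppose $W\neq\emptyset$. Then $W$ is crowded. From the $n$-th basic open subset of $W$ take the first point of $D^*$ outside $\bigcup_{m\le n}F_m$. This gives a countable dense $D\subseteq W$ that meets each $F_m$ in a finite set. After dropping a point we may assume $D\ne W$.

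For every countable $C\subseteq W$, some homeomorphism $h$ of $X$ maps $D\cup(D^*\setminus W)$ onto $D\cup C\cup(D^*\setminus W)$, and so $h[D]=D\cup C$. Since $h[D]\neq W$, the set $W$ is uncountable, and therefore contains a Cantor set $K$. Take $C$ dense in $K$. Then $D\cap h^{-1}[K]$ is dense in the Cantor set $h^{-1}[K]\subseteq W$. Some $F_m$ has non-empty interior in $h^{-1}[K]$, so $D\cap F_m$ is infinite. This is a contradiction.

Hence $H=U\setminus\bigcup_mF_m\subseteq X$ is a dense $G_\delta$ subset of $Z$. The proof of the Baire category theorem, with least choices from a countable base, gives a countable dense $D\subseteq H$. For a countable $C\subseteq X$, take a homeomorphism $h$ of $X$ with $h[D]=D\cup C$. Then $h[H]$ is a Polish subspace containing $C$.

**Claim 2.** Every countably controlled $X\subseteq2^\omega$ is $G_\delta$.

Take $M$ and $\varphi$ from Theorem 1.4. Let $\mathcal C$ be the countable family of non-empty closed sets coded in $M$. A point of $C\in\mathcal C$ is *generic* if it lies in every dense open subset of $C$ coded in $M$. Call $C$ *good* if all its generic points belong to $X$.

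By (a) and the forcing theorem for the tree of $C$, goodness can be expressed in $M$. For the same reason, a set that is not good has a non-empty relatively open subset with no generic point in $X$. Hence $C$ is good whenever $X\cap C$ is comeager in $C$. An enumeration of the reals of $M$ provides a canonical generic point of each good set. These points form a countable set $D\subseteq X$.

Let $P$ be as in (b), let $\dot x\in M$ be a $P$-name for a point of $2^\omega$, and let $p\in P$. Write $C(\dot x,p)\in\mathcal C$ for the set of branches of the tree
$$\{s:\exists q\le p\ (q\Vdash s\subseteq\dot x)\}.$$

*Every $C\in\mathcal C$ that meets $X$ contains a good set.* Indeed, by (b) there are $P$, $\dot x$ and $p$ such that $p$ forces $\dot x\in C$ and $M[\dot x]\models\varphi(\dot x)$. An enumeration of $\mathcal P(P)\cap M$ provides a canonical $M$-generic filter $g_q\ni q$ for each $q\le p$. The points $\dot x^{g_q}$ lie in $X$ and form a countable dense subset of $C(\dot x,p)\subseteq C$. As $X$ is countably controlled, it is comeager in $C(\dot x,p)$. So this set is good.

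It follows that a member of $\mathcal C$ meets $X$ if and only if it meets $D$, and that this property of its code can be expressed in $M$. Choose open sets $U_n$ with $D\subseteq\bigcap_nU_n\subseteq X$.

Let $y\notin X$, and write $y=\dot y^g$ using (b). Suppose that $C(\dot y,q)$ meets $X$ for all $q\in g$. By genericity there is $p\in g$ such that $C(\dot y,q)$ meets $X$, and hence $D$, for all $q\le p$. We may assume that $p$ forces $M[\dot y]\models\neg\varphi(\dot y)$. For each $n$, the conditions that force $s\subseteq\dot y$ for some $s$ with $[s]\subseteq U_n$ are dense below $p$. Take an $M$-generic $g'\ni p$ that also meets these countably many sets. Then $\dot y^{g'}\in\bigcap_nU_n\setminus X$, which is impossible.

So every $y\notin X$ lies in a member of $\mathcal C$ disjoint from $X$, and $X$ is $G_\delta$. ∎

**Corollary 3.2.** (i) *If ZF is consistent, then so is ZF + "every CDH space is Polish".*

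(ii) *The following theories are equiconsistent:*

- *ZFC + "there is an inaccessible cardinal";*
- *ZFC + "every analytic CDH space is Polish";*
- *ZFC + "every projective CDH space is Polish";*
- *ZF + DC + "every CDH space is Polish".*

*Proof.* For (i), take $\kappa=\aleph_\omega^L$.

If $\kappa$ is inaccessible in $L$, then $N_\kappa$ satisfies the last theory. A projective CDH space of $L[G]$ belongs to $N_\kappa$. It is CDH there, because homeomorphisms are coded by reals. So $L[G]$ satisfies the second and third theories.

Conversely, Lemmas 2.2 and 2.3 are theorems of ZF + DC. So each of the last three theories proves that $\omega_1$ is regular and that $\omega_1^{L[a]}<\omega_1$ for all reals $a$. Then $\omega_1$ is inaccessible in $L$. ∎

## 4. Products of CDH spaces

From now on we work in ZFC. In this section $V$ is either $2^\omega$, as a vector space over the two-element field, or the real Hilbert space $\ell_2$. As in the proof that non-meager P-filters are CDH [HH], our homeomorphisms move points along a subspace contained in the space being built. Almost disjointness will take the place of additional axioms.

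In $2^\omega$, let $b_k$ be the $k$-th unit vector, and let $W_k$ consist of the vectors whose first non-zero coordinate is the $k$-th. In $\ell_2$, let $\langle b_k\rangle$ be an orthogonal basis with $\|b_k\|=2^{-k}$, and let $W_k=\{v:\|v-b_k\|<4^{-k-1}\}$. In both cases $W_k$ is open and contains $b_k$, and each neighborhood of $0$ contains almost all $W_k$.

A *selector* on $A\subseteq\omega$ is a sequence $v=\langle v_k:k\in A\rangle$ with $v_k\in W_k$. Let $S(v)$ be its closed linear span.

For a selector on $\omega$, the assignment $b_k\mapsto v_k$ extends to a linear homeomorphism of $V$. In $2^\omega$ this map is triangular, and in $\ell_2$ it differs from the identity by an operator of norm less than $1$. Every selector extends to one on $\omega$. Consequently each element of $S(v)$ has a unique expansion $\sum_{k\in A}c_kv_k$, and the spans of finitely many selectors on pairwise disjoint sets form a direct sum.

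**Lemma 4.1.** *If $v^0,\dots,v^m$ are selectors on pairwise almost disjoint sets and $F$ is a finite-dimensional subspace, then*
$$S(v^0)\cap\bigl(S(v^1)+\dots+S(v^m)+F\bigr)$$
*is finite-dimensional.*

*Proof.* Delete finitely many indices to make the domains disjoint. This replaces each span by a subspace of finite codimension in it, and the new spans form a direct sum. ∎

**Lemma 4.2.** *Let $X$ be a linear subspace of $V$, let $1\le\nu\le\omega$, and let $A\subseteq\omega$ be infinite. Let $D,E\subseteq X^\nu$ be countable and dense in $V^\nu$. Then there are an $X$-valued selector $v$ on a subset of $A$, pairwise almost disjoint subsets $B_t$ $(t\in2^\omega)$ of its domain, and homeomorphisms $h_t$ of $V^\nu$ such that $h_t[D]=E$ and*
$$h_t(x)-x\in\bigl(X+S(v{\restriction}B_t)\bigr)^\nu\quad\text{for all }x\in V^\nu.$$

*Proof.* Fix a complete metric on $V^\nu$. We use the following observation.

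$(*)$ Let $O$ be an open neighborhood of $z\in V^\nu$. For every $u$ close enough to $0$ there is a homeomorphism $g$ of $V^\nu$ that is the identity outside $O$, sends $z$ to $z+u$, and moves every point by a scalar multiple of $u$.

For $2^\omega$, translate by $u$ on a clopen coset that contains $z$ and lies in $O$. For $\ell_2$, put $g(x)=x+\phi(x)u$, where $\phi$ is a Lipschitz function of finitely many coordinates with $\phi(z)=1$ and $\phi=0$ outside $O$. If $u$ is small on those coordinates, $g$ is a homeomorphism by the contraction principle.

We treat the nodes $s\in2^{<\omega}$ one at a time, in order of length. To each we assign a homeomorphism $h_s$ with $h_s(x)-x\in X^\nu$ for all $x$, and a finite partial map $p_s\subseteq h_s$ from $D$ to $E$. Start with the identity and the empty map.

Let $s$ have length $n>0$ and predecessor $r$. For odd $n$, let $z=h_r(d)$, where $d$ is the first point of $D\setminus\operatorname{dom}p_r$. For even $n$, let $z$ be the first point of $E\setminus\operatorname{ran}p_r$. Choose an open $O\ni z$ missing $\operatorname{ran}p_r$ such that $O$ and $h_r^{-1}[O]$ have diameter less than $2^{-n}$.

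Choose distinct, previously unused $k_j\in A$ for $j<\min(n,\nu)$. If they are large enough, there is a non-empty open set of vectors $u$ to which $(*)$ applies and which satisfy $u(j)\in W_{k_j}$ for these $j$. By density, choose such a vector $u_s$ with $z+u_s\in E$ for odd $n$, and $z+u_s\in h_r[D]$ for even $n$. Then $u_s\in X^\nu$.

With $g$ from $(*)$, put $h_s=g\circ h_r$ for odd $n$ and $h_s=g^{-1}\circ h_r$ for even $n$. Add the newly matched pair to $p_r$ to obtain $p_s$. Put $v_{k_j}=u_s(j)$, and let $I_s$ be the set of these $k_j$.

The sets $B_t=\bigcup_{n>0}I_{t\restriction n}$ are pairwise almost disjoint. By the choice of the diameters, both $h_{t\restriction n}$ and $h_{t\restriction n}^{-1}$ converge uniformly. So $h_t=\lim_nh_{t\restriction n}$ is a homeomorphism, and $h_t[D]=E$.

Finally, $h_t(x)-x$ is a convergent series of scalar multiples of the vectors $u_{t\restriction n}$. In coordinate $j$, the terms with $n\le j$ lie in $X$, and the remaining terms lie in the closed subspace $S(v{\restriction}B_t)$. ∎

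**Theorem 4.3.** *For every space $Z$ there is a dense Baire linear subspace $X$ of $\ell_2$ that contains a closed copy of $Z$, and such that $X^\nu$ is CDH for all $1\le\nu\le\omega$. If $Z$ is zero-dimensional, there is also a dense subgroup of $2^\omega$ with these properties.*

*Proof.* Fix pairwise almost disjoint infinite sets $A_*$ and $A_\alpha$ $(\alpha<\mathfrak c)$. Let $K$ be the closed span of $\{b_k:k\in A_*\}$. It is isomorphic to $V$.

We may assume that $Z\subseteq P\subseteq K$, where $P$ is compact and linearly independent. In $2^\omega$, use the Cantor set of characteristic functions of the branches of $2^{<\omega}$. In $\ell_2$, embed $[0,1]^\omega$ by $q\mapsto\langle2^{-i}m_i(q)\rangle_i$, where the $m_i$ list all monomials in the coordinates of $q$; independence follows by polynomial interpolation.

Let $Z_0$ be the linear span of $Z$. We will arrange that $X\cap K=Z_0$. Then $X\cap P=Z$, so $Z$ is closed in $X$.

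For finite-dimensional $F$, the subspace $K+F$ is closed and nowhere dense. So there is a dense subspace $F_0$ of countable dimension with $F_0\cap K=\{0\}$. Let $(\nu_\alpha,D_\alpha,E_\alpha)$, $\alpha<\mathfrak c$, list cofinally often every triple in which $1\le\nu\le\omega$ and $D,E$ are countable dense subsets of $V^\nu$. We choose spans $S_\alpha$ of selectors on subsets of $A_\alpha$ so that the spaces
$$X_\alpha=Z_0+F_0+\sum_{\beta<\alpha}S_\beta$$
satisfy $X_\alpha\cap K=Z_0$. This holds for $\alpha=0$ and is preserved at limits.

If $D_\alpha\cup E_\alpha\not\subseteq X_\alpha^{\nu_\alpha}$, put $S_\alpha=\{0\}$. Otherwise apply Lemma 4.2 to $X_\alpha$, $A_\alpha$ and the $\alpha$-th triple.

**Claim.** For some $t$ we have $S(v{\restriction}B_t)\cap(K+X_\alpha)\subseteq X_\alpha$.

The space $K+X_\alpha$ is a union of at most $|\alpha|+\aleph_0$ spaces of the form $K+S_{\beta_1}+\dots+S_{\beta_m}+F$, with $F$ finite-dimensional. By Lemma 4.1, $S(v)\cap(K+X_\alpha)$ has algebraic dimension less than $\mathfrak c$.

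If the claim fails, choose for every $t$ a vector $w_t\in S(v{\restriction}B_t)\cap(K+X_\alpha)$ outside $X_\alpha$. All $v_k$ lie in $X_\alpha$, so the expansion of $w_t$ has infinite support, contained in $B_t$. As the $B_t$ are almost disjoint, the $\mathfrak c$ vectors $w_t$ are linearly independent. This contradiction proves the claim.

Put $S_\alpha=S(v{\restriction}B_t)$ for such a $t$. If $x\in X_\alpha$, $w\in S_\alpha$ and $x+w\in K$, then $w\in X_\alpha$ by the claim. Hence $X_{\alpha+1}\cap K=Z_0$.

Let $X=\bigcup_\alpha X_\alpha$. Since $\mathfrak c$ has uncountable cofinality, any two countable dense sets $D,E\subseteq X^\nu$ are treated at some stage. The homeomorphism $h_t$ chosen there satisfies $h_t(x)-x\in X^\nu$ for all $x\in V^\nu$. So it maps $X^\nu$ onto itself and $D$ onto $E$. Finally, $X$ is Baire by Theorem 1.3(i). ∎

Taking $Z=\mathbb Q$ gives the following.

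**Corollary 4.4.** *There are a pre-Hilbert space and a subgroup of $2^\omega$ that are Baire and CDH, with CDH countable powers, but are not completely Baire. In particular they are not Polish.* ∎

Problem 387 of [FZ2] asks for which $X\subseteq2^\omega$ the power $X^\omega$ is CDH. We do not obtain a characterization. Theorem 4.3 does show that no property inherited by closed subspaces is necessary, unless all zero-dimensional spaces have it.

## 5. A CDH Bernstein group

A subset of $2^\omega$ is *Bernstein* if both it and its complement meet every Cantor set. Such a set is crowded and completely Baire. As in [BB], we build the set together with a family of homeomorphisms preserving it. In place of Martin's Axiom, we choose each new homeomorphism from a family of size $\mathfrak c$ in which every possible obstruction rules out only countably many members.

Define finite fields $F_k$ of characteristic $2$ recursively, and write $\Sigma_k=\prod_{j<k}F_j$. We require non-zero elements $\lambda(r,\sigma)\in F_k$, for $(r,\sigma)\in2^k\times\Sigma_k$, such that:

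$(\dagger)$ the products $\prod_{r,\sigma}\lambda(r,\sigma)^{e(r,\sigma)}$, with all exponents in $\{-1,0,1\}$, are linearly independent over the two-element field.

If there are $m$ pairs $(r,\sigma)$, take a field of degree $3^m$ generated by an element $\theta$, and use the elements $\theta^{3^i}$ for $i<m$. The products are then $3^m$ consecutive powers of $\theta$.

Now let $V=\prod_kF_k$. As a topological group it is isomorphic to $2^\omega$. Let $a\in2^\omega$, and let $\varepsilon$ assign an element of $F_k$ to each $\sigma\in\Sigma_k$, for all $k$. Put
$$f_{a,\varepsilon}(x)(k)=\lambda(a{\restriction}k,x{\restriction}k)\,x(k)+\varepsilon(x{\restriction}k).$$
This is a bijection of $V$ that preserves $\Delta$, and hence a homeomorphism. We call $a$ its *label*.

**Lemma 5.1.** *Let $D,E\subseteq V$ be countable and dense, and let $a\in2^\omega$. There are $\varepsilon_t$ $(t\in2^\omega)$ such that each $h_t=f_{a,\varepsilon_t}$ maps $D$ onto $E$, and the following holds whenever $t\neq t'$ and $n=\Delta(t,t')$. For every $z\notin D$ the number*
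$$\ell(z)=\min\{k:\varepsilon_t(z{\restriction}k)\ne\varepsilon_{t'}(z{\restriction}k)\}$$
*exists and exceeds $n$. Moreover $\ell(z)\ne\ell(z')$ for $z,z'\notin D$ with $z{\restriction}n\ne z'{\restriction}n$.*

*Proof.* A *condition* is a partial function $\varepsilon$ defined on a subtree $T\subseteq\bigcup_k\Sigma_k$ whose infinite branches form a finite subset of $D$ that $f_{a,\varepsilon}$ maps into $E$. A condition can be extended in four ways.

(i) Any finite number of levels can be added to $T$.

(ii) Any $d\in D$ can be made a branch. If it is not one already, let $k$ be least with $d{\restriction}k\notin T$. Then $f_{a,\varepsilon}(d){\restriction}k$ is determined. Choose $e\in E$ extending it, and solve for the values $\varepsilon(d{\restriction}j)$, $j\ge k$, that send $d$ to $e$.

(iii) Any $e\in E$ can be made the image of a branch. Let $z$ be the preimage of $e$ under some total extension of $\varepsilon$. If $z$ is not already a branch, let $k$ be least with $z{\restriction}k\notin T$. Choose $d\in D$ extending $z{\restriction}k$, and solve as in (ii).

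(iv) The condition can be *split*. List the minimal nodes outside $T$ as $\sigma_0,\sigma_1,\dots$, and choose distinct numbers $\ell_i\ge|\sigma_i|$. Add to $T$ all extensions of $\sigma_i$ of length at most $\ell_i$, for every $i$. This creates no new infinite branch. Define two extensions of $\varepsilon$. The first is $0$ on all new nodes. The second is $1$ on the extensions of $\sigma_i$ of length $\ell_i$, for every $i$, and $0$ on the other new nodes.

Start with the empty condition $\varepsilon_\emptyset$. Given $\varepsilon_s$ with $s\in2^n$, add all nodes of length at most $n$, and apply (ii) and (iii) to the $n$-th points of $D$ and $E$. Then split to obtain $\varepsilon_{s^\frown0}$ and $\varepsilon_{s^\frown1}$. Put $\varepsilon_t=\bigcup_n\varepsilon_{t\restriction n}$.

Suppose $t$ and $t'$ separate at $s\in2^n$. Each $z\notin D$ extends exactly one of the nodes $\sigma_i$ used in that splitting, and $\ell(z)=\ell_i\ge|\sigma_i|>n$. Points that differ below $n$ extend different nodes $\sigma_i$. ∎

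For $A\subseteq V$ and a family $\mathcal H$ of homeomorphisms, let $\langle A;\mathcal H\rangle$ be the least subgroup that contains $A$ and is closed under the members of $\mathcal H$ and their inverses.

**Lemma 5.2.** *Let $\mathcal H$ be a family of maps $f_{a,\varepsilon}$ with distinct labels, let $X=\langle X;\mathcal H\rangle$, and let $Y\subseteq V\setminus X$. Suppose that $\mathcal H$, $X$ and $Y$ have size less than $\mathfrak c$.*

(i) *Let $D,E\subseteq X$ be countable and dense in $V$, and let the $h_t$ be given by Lemma 5.1 for a label not used in $\mathcal H$. Then $\langle X;\mathcal H\cup\{h_t\}\rangle$ meets $Y$ for fewer than $\mathfrak c$ values of $t\in2^\omega$.*

(ii) *$\langle X\cup\{t\};\mathcal H\rangle$ meets $Y$ for fewer than $\mathfrak c$ values of $t\in V$.*

*Proof.* We prove both parts together. Call $t$ *bad* if the group in question meets $Y$. Every element $y$ of that group is the value of a *computation*
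$$z_i=x_i+\sum_{j\in J_i}p_j,\qquad p_i=f_i^{\,e_i}(z_i)\quad(1\le i\le r),\qquad y=x_{r+1}+\sum_{j\in J_{r+1}}p_j.$$
Here $x_i\in X$, $J_i\subseteq\{1,\dots,i-1\}$ and $e_i=\pm1$. In case (i), $f_i\in\mathcal H\cup\{h_t\}$. In case (ii), line $1$ is replaced by $p_1=t$, and $f_i\in\mathcal H$ for $i>1$.

The *scheme* of the computation consists of the $x_i,J_i,e_i,f_i$, with $h_t$ replaced by a formal symbol. There are fewer than $\mathfrak c$ schemes. For each bad $t$, choose a shortest computation with value $y\in Y$. We show that its scheme does not give the value $y$ for any $t'\ne t$ close enough to $t$. Each pair of a scheme and a value is then chosen for a discrete, hence countable, set of $t$. This will prove the lemma.

Put $w_i=z_i$ if $e_i=1$, and $w_i=p_i$ if $e_i=-1$. Thus $\{z_i,p_i\}=\{w_i,f_i(w_i)\}$. Draw an arrow $j\to i$ whenever $j\in J_i$.

**Claim 1.** The pairs $(f_i,w_i)$ are distinct, and from every $j\le r$ there is a path to $r+1$. In case (i), $f_1=h_t$, and $w_i\notin D$ whenever $f_i=h_t$.

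No $p_i$ lies in the group generated by $X$ and the earlier $p_j$. Otherwise line $i$ could be eliminated or, for $p_1=t$, the parameter would not be bad.

If $(f_i,w_i)=(f_j,w_j)$ with $j<i$, then $p_i\in\{z_j,p_j\}$, which is therefore impossible. In case (i), $z_1\in X$ and $p_1\notin X$ force $f_1=h_t$. If $f_i=h_t$ and $w_i\in D$, then $p_i\in D\cup E\subseteq X$, which is again impossible.

Finally, the largest $j$ with no path to $r+1$ would belong to no $J_i$. Then line $j$ could be deleted or, if it is the line $p_1=t$, we would have $y\in X$. This proves Claim 1.

Now run the same scheme with $t'\neq t$ close to $t$, obtaining $z_i'$, $p_i'$ and $y'$. In case (ii), put $k=\Delta(t,t')$ and $i_0=1$. In case (i), let $k$ be the least of the numbers $\ell(w_i)$ with $f_i=h_t$. By Claim 1 and Lemma 5.1, for $t'$ close to $t$ this minimum is attained at exactly one index $i_0$.

In both cases $k\ge\Delta(t,t')$. Let $a_i$ be the label of $f_i$. For $t'$ close to $t$, the pairs $(a_i{\restriction}k,w_i{\restriction}k)$ are distinct by Claim 1. Put
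$$\mu_i=\lambda(a_i{\restriction}k,w_i{\restriction}k)^{e_i},\qquad\delta_i=p_i'(k)-p_i(k).$$

**Claim 2.** For all $i\le r$ we have $p_i'{\restriction}k=p_i{\restriction}k$ and
$$\delta_i=\mu_i\sum_{j\in J_i}\delta_j+c_i,$$
where $c_{i_0}\ne0$ and $c_i=0$ for $i\ne i_0$. For the line $p_1=t$, this reads $\delta_1=c_1$.

We argue by induction on $i$; the line $p_1=t$ is clear. The inductive hypothesis gives $z_i'{\restriction}k=z_i{\restriction}k$ and $z_i'(k)-z_i(k)=\sum_{j\in J_i}\delta_j$.

The maps used in line $i$ for $t$ and for $t'$ have the same label, and their functions $\varepsilon$ agree at $w_i{\restriction}j$ for $j<k$. Hence $p_i'{\restriction}k=p_i{\restriction}k$. Let $\gamma_i$ be the difference of these two functions at $w_i{\restriction}k$. It is non-zero exactly when $i=i_0$. Subtracting the defining equations at coordinate $k$ gives the formula, with $c_i=\gamma_i$ if $e_i=1$ and $c_i=\mu_i\gamma_i$ if $e_i=-1$. This proves Claim 2.

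Solving the recursion gives
$$y'(k)-y(k)=c_{i_0}\sum\mu_{i_1}\cdots\mu_{i_m},$$
where the sum ranges over all paths $i_0\to i_1\to\dots\to i_m\to r+1$, with $m\ge0$. By Claim 1 there is at least one such path. Different paths have different sets of vertices, so they give different products in $(\dagger)$. The sum is therefore non-zero, and $y'\ne y$. ∎

**Theorem 5.3.** *There is a subgroup of $2^\omega$ that is a Bernstein set and is CDH.*

*Proof.* List the Cantor subsets of $V$ as $P_\alpha$, $\alpha<\mathfrak c$. List the pairs of countable dense subsets of $V$ as $(D_\alpha,E_\alpha)$, each cofinally often. We build increasing sequences $X_\alpha$, $Y_\alpha$, $\mathcal H_\alpha$ of sets of size at most $|\alpha|+\aleph_0$ that satisfy the hypotheses of Lemma 5.2. Start with $X_0=\{0\}$ and $Y_0=\mathcal H_0=\emptyset$, and take unions at limits.

At stage $\alpha$, if $D_\alpha\cup E_\alpha\subseteq X_\alpha$, use Lemma 5.2(i) to add to $\mathcal H_\alpha$ a map sending $D_\alpha$ onto $E_\alpha$, and close $X_\alpha$ under the enlarged family. Next use Lemma 5.2(ii) to add a point of $P_\alpha$, and close again. The resulting group $X_{\alpha+1}$ misses $Y_\alpha$. Finally, add a point of $P_\alpha\setminus X_{\alpha+1}$ to $Y_\alpha$.

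The group $X=\bigcup_\alpha X_\alpha$ is a Bernstein set, and every member of $\bigcup_\alpha\mathcal H_\alpha$ maps it onto itself. Any two countable dense subsets of $X$ are dense in $V$ and lie in some $X_\alpha$. So one of these maps carries the first onto the second. ∎

This group is crowded, Baire and CDH, and it contains no copy of $2^\omega$. Hence [AMZ, Conjecture 4.2] is false.
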